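# Distinguishing rational homology 4-spheres by slicing: one surgery and a flat bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lidman and Piccirillo constructed spin rational homology 4-spheres $B$ and $W$ with $H_1=\mathbb Z/2$ such that the figure-eight knot is slice in $B$ but not in $W$. Their proof uses symplectic topology and Seiberg–Witten theory. We give a short proof that uses neither. Our $W$ is obtained from $S^1\times(\mathbb{RP}^3\#P)$, where $P$ is the Poincaré sphere, by surgery on one circle. A flat bundle shows that every 2-sphere in $W$ is null-homologous, so the Arf invariant obstructs all slice disks, even locally flat ones. An independent second construction gives a choice of $W$ in which the only slice knots are those slice in $S^4$.

## 1. Introduction

Manifolds are smooth, and homology has integer coefficients unless stated otherwise. For a closed connected 4-manifold $M$, let $M^\circ$ be the complement of an open ball. A knot $K\subset S^3=\partial M^\circ$ is *slice in $M$* if it bounds a smooth, properly embedded disk in $M^\circ$. It is *topologically slice in $M$* if it bounds a locally flat one.

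**Theorem 1** (Lidman–Piccirillo [LP, Theorem 1]). *There are spin rational homology 4-spheres $B$ and $W$ with $H_1=\mathbb Z/2$ such that the figure-eight knot is slice in $B$ but not in $W$.*

### Previous work

Theorem 1 gave the first closed 4-manifolds with the same integral cohomology ring that are distinguished by sliceness of a knot. The manifold $B$ is due to Kawauchi [Ka]. An earlier construction is due to Fintushel and Stern [FS], and Levine [Le] identified Kawauchi's manifold as an $S^2$-bundle over $\mathbb{RP}^2$.

The difficulty lies in $W$. Null-homologous disks are excluded in any spin manifold, including $B$, by a classical result.

**The Arf obstruction** (Robertello [Ro]; in this form, [MMP, Theorem 3.2]). *Let $M$ be a closed smooth spin 4-manifold. If $K$ bounds a locally flat disk $D\subset M^\circ$ with $[D]=0$ in $H_2(M^\circ,\partial M^\circ)\cong H_2(M)$, then $\operatorname{Arf}(K)=0$.*

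Since $H_2(W)=\mathbb Z/2$, one homology class remains. To exclude it, Lidman and Piccirillo build a genus two surface bundle bounded by 0-surgery on the square knot, perform two Luttinger surgeries, and fold the boundary by a free involution. They show that the double cover is symplectic and find a square-zero section. They then apply a minimal genus argument of Stipsicz and Szabó [SS], which rests on Seiberg–Witten theory. Wuebben [Wu] gives a more detailed account of this argument. I know of no other proof.

### What is new

We choose $W$ so that the remaining class is not represented by any continuous map of a sphere. No genus bound is then needed.

**Theorem 2.** *There is a spin rational homology 4-sphere $W$ with $H_1(W)=\mathbb Z/2$ whose Hurewicz map $\pi_2(W)\to H_2(W)$ is zero. No knot of Arf invariant one is slice in $W$, even topologically.*

Section 2 proves Theorem 2 using only textbook topology and the Arf obstruction, which [LP] also uses. Section 3 verifies the properties of Kawauchi's manifold. These two sections are the whole proof of Theorem 1. Lidman and Piccirillo note that their theorem holds for every strongly negative amphichiral knot with Arf invariant one and four-ball genus one. Our proof removes the genus hypothesis.

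Section 4 is a complement that is not needed for Theorem 1. It gives the strongest possible smooth conclusion, and it does not use the Arf obstruction.

**Theorem 3.** *There is a spin rational homology 4-sphere $W'$ with $H_1(W')=\mathbb Z/2$ such that a knot is slice in $W'$ if and only if it is slice in $S^4$.*

Theorem 1 makes no claim about homeomorphism types, and our $W$ and $W'$ are not homeomorphic to $B$. We do not address the open question of whether the particular manifold of [LP] is homeomorphic to $B$ (see [Wu]).

### An elementary observation

We use the following for each of the three manifolds.

> $(*)$ A closed connected oriented 4-manifold with $H_1=\mathbb Z/2$ and $\chi=2$ is a rational homology sphere with $H_2=\mathbb Z/2$.

Indeed, $b_3=b_1=0$, so $b_2=0$ and $H_2\cong H^2\cong\operatorname{Ext}(H_1,\mathbb Z)=\mathbb Z/2$. The cohomology groups are $\mathbb Z,0,\mathbb Z/2,\mathbb Z/2,\mathbb Z$, so all products of classes of positive degree vanish. Any two such manifolds therefore have the same integral cohomology ring.

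## 2. The manifold $W$: proof of Theorem 2

### Construction

Let $P=S^3/I$ be the Poincaré sphere, where $I$ is the binary icosahedral group. We need only that $I$ is a perfect group of unit quaternions containing $-1$. Write $z\in I$ for the element $-1$. Put

$$X=S^1\times(\mathbb{RP}^3\#P),\qquad \pi_1(X)=\langle t\rangle\times\big(\langle a\mid a^2\rangle * I\big).$$

The manifold $X$ is parallelizable, so it is spin and $\chi(X)=0$. It contains the torus $T=S^1\times\mathbb{RP}^1$, whose two factors represent $t$ and $a$.

Choose an embedded circle $\gamma\subset X$ representing $tz$. By general position we may take it disjoint from $T$. Let $W$ be the result of replacing a thin neighborhood $S^1\times D^3$ of $\gamma$ by $D^2\times S^2$. Of the two framings of $\gamma$, use the one for which a chosen spin structure on $X$ extends over $D^2\times S^2$.

Then $W$ is spin, it still contains $T$, and

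$$\chi(W)=2,\qquad \pi_1(W)=\pi_1(X)/\langle\!\langle tz\rangle\!\rangle .$$

Since $I$ is perfect, $H_1(X)=\mathbb Z\oplus\mathbb Z/2$ is generated by $t$ and $a$, and $[\gamma]=t$. Hence $H_1(W)=\mathbb Z/2$. By $(*)$, $W$ is a rational homology sphere with $H_2(W)=\mathbb Z/2$.

### Every sphere is null-homologous

Identify $\mathbb R^4$ with the quaternions, and define $\rho\colon\pi_1(X)\to O(4)$ by

$$\rho(t)=-\mathrm{Id},\qquad \rho(a)=\operatorname{diag}(-1,1,1,1),\qquad \rho(q)v=qv\quad(q\in I).$$

This is a homomorphism because $\rho(t)$ is central and $\rho(a)^2=\mathrm{Id}$. Since $\rho(tz)=\mathrm{Id}$, it descends to $\pi_1(W)$ and defines a flat rank four vector bundle $E\to W$.

Let $x,y\in H^1(T;\mathbb Z/2)$ be the basis dual to $t,a$. The matrices $\rho(t)$ and $\rho(a)$ are diagonal, so $E|_T$ is a sum of four line bundles. Their first Stiefel–Whitney classes are $x+y,\ x,\ x,\ x$. As $x^2=0$, the Whitney formula gives

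$$w(E|_T)=(1+x+y)(1+x)^3=1+y+xy .$$

Thus $\langle w_2(E),[T]\rangle=1$. In particular, $[T]$ is the unique nonzero element of $H_2(W)$.

For any map $f\colon S^2\to W$, the bundle $f^*E$ is flat over a simply connected base, so it is trivial. Hence $\langle w_2(E),f_*[S^2]\rangle=0$. It follows that $f_*[S^2]\ne[T]$, and so $f_*[S^2]=0$.

### Slice disks

Suppose $K$ bounds a locally flat disk $D\subset W^\circ$. The union of $D$ with the cone on $K$ in the deleted ball is a sphere in $W$. It represents $[D]$ under the isomorphism $H_2(W^\circ,\partial W^\circ)\cong H_2(W)$. So $[D]=0$, and the Arf obstruction gives $\operatorname{Arf}(K)=0$. $\qquad\blacksquare$

## 3. The manifold $B$ and the proof of Theorem 1

Let $\Phi(x_1,x_2,x_3,x_4)=(x_1,-x_2,-x_3,-x_4)$. A knot $K\subset S^3$ is *strongly negative amphichiral* if it can be placed so that it is $\Phi$-invariant and contains the two fixed points $(\pm1,0,0,0)$. The figure-eight knot is the standard example [Ka, Le].

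The following proposition is not new, and we include a proof for completeness. We follow Levine's description [Le, §2] of Kawauchi's construction. The check that $B$ is spin is modeled on the one in [LP] for their $W$.

**Proposition 4.** *Every strongly negative amphichiral knot $K$ is slice in a spin rational homology 4-sphere $B$ with $\pi_1(B)=\mathbb Z/2$.*

*Proof.* **A symmetric framing.** The map $\Phi$ acts on the circle $K$ as a reflection. We first find a unit normal field $\nu$ along $K$ with $\Phi_*\nu=-\nu$. At the two fixed points $d\Phi=-\mathrm{Id}$ on $TS^3$, so near them we can normalize $\nu_0-\Phi_*\nu_0$, for any unit normal field $\nu_0$. Extend over one of the two arcs of $K$, and then over the other by symmetry.

The cross product of $\nu$ with the unit tangent is also negated by $\Phi_*$. The exponential map therefore gives a tubular neighborhood $S^1\times D^2$ of $K$ on which, in complex coordinates,

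$$\Phi(u,v)=(\bar u,-v).$$

This framing is preserved up to homotopy by an orientation-reversing map of $S^3$, so it is the 0-framing.

**Construction.** Attach a 2-handle $D^2\times D^2$ to $D^4$ along this neighborhood, and call the result $Z$. Extend $\Phi$ over the handle by the same formula. On

$$\partial Z=\big(S^3\setminus\operatorname{int}(S^1\times D^2)\big)\cup (D^2\times S^1),$$

the involution $\Phi$ is free and reverses orientation. So identifying $p$ with $\Phi(p)$ for all $p\in\partial Z$ gives a closed oriented 4-manifold $B$. The core of the handle, extended radially into $D^4$, is a slice disk for $K$ in the complement of the ball of radius $1/2$.

Two copies of $Z$, glued along their boundaries by $\Phi$, form a double cover of $B$. This cover is simply connected and has Euler characteristic $4$. Hence $\pi_1(B)=\mathbb Z/2$ and $\chi(B)=2$. By $(*)$, $B$ is a rational homology sphere, and $H_2(B;\mathbb Z/2)$ has dimension two by universal coefficients.

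**$B$ is spin.** Let $F$ be the union of the core of the handle and a Seifert surface for $K$. Then $F\cdot F=0$, because the framing is zero.

For real $s\in(-1,1)$, the map $\Phi$ is antipodal on the boundary of the disk $\{s\}\times D^2$. This disk therefore closes up to a projective plane $R_s\subset B$. The $R_s$ are disjoint and mutually isotopic, and each meets $F$ transversely once. So, modulo 2,

$$F\cdot F=R_0\cdot R_0=0,\qquad F\cdot R_0=1 .$$

Thus $F$ and $R_0$ form a basis of $H_2(B;\mathbb Z/2)$, and every class has square zero. By Wu's formula, $w_2(B)=0$. $\qquad\blacksquare$

**Proof of Theorem 1.** The figure-eight knot is strongly negative amphichiral, so it is slice in a manifold $B$ as in Proposition 4. It has Arf invariant one, so it is not slice in the manifold $W$ of Theorem 2. $\qquad\blacksquare$

## 4. A complement: proof of Theorem 3

The idea of lifting a slice disk to a cover that embeds in $S^4$ is known; see Klug and Ruppik [KR, §2], who trace it to Suzuki. We construct a rational homology sphere to which a version of it applies.

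Let $L$ be the presentation complex of

$$\big\langle\, x_i\ \ (i\in\mathbb Z/7)\ \big|\ x_i\,x_{i+2}\,x_{i+1}\,x_{i+2}^{-1}\ \ (i\in\mathbb Z/7)\,\big\rangle .$$

It has one vertex, seven edges and seven squares, so $\chi(L)=1$. The abelianized relations say $x_{i+1}=-x_i$. Since $7$ is odd, $H_1(L)=\mathbb Z/2$.

The next lemma is an instance of a standard property of nonpositively curved 2-complexes.

**Lemma 5.** *Let $Y$ be a finite subcomplex of the universal cover $\widetilde L$ that contains a square. Then some edge occurs exactly once among the sides of the squares of $Y$.*

*Proof.* Write $j^-$ and $j^+$ for the initial and terminal ends of the edge $x_j$. These are the vertices of the link of the vertex of $L$. Reading off the corners of the squares, the edges of the link are

$$\{j^+,(j+1)^+\},\quad \{j^-,(j+2)^-\},\quad \{j^+,(j+2)^-\},\quad \{j^+,(j-1)^-\}\qquad(j\in\mathbb Z/7).$$

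There are no loops or multiple edges. The vertices of each sign span a 7-cycle. If two vertices of one sign have a common neighbor of the other sign, their indices differ by $\pm3$, so they are not adjacent. Hence the link has no cycle with fewer than four edges.

Make each square a unit Euclidean square. By Gromov's link condition and the Cartan–Hadamard theorem, $\widetilde L$ is CAT(0). Every local geodesic in it is therefore an isometric embedding [BH, II.5.2, II.5.6, II.4.1, II.1.4].

Suppose $Y$ has no edge as in the statement. Start at the center of a square of $Y$ and travel along a straight line of irrational slope. On reaching an edge, continue straight into another square of $Y$ on that edge. The path never meets a vertex, since its slope is irrational. It is thus an infinite geodesic ray in the compact set $Y$, which is impossible. $\qquad\blacksquare$

**Proof of Theorem 3.** Build an orientable 5-dimensional handlebody $N$ with one $k$-handle for each $k$-cell of $L$. The attaching circles run over the 1-handles exactly as the relators prescribe. Choose their framings so that a spin structure extends over the 2-handles. Put $W'=\partial N$.

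Then $W'$ is spin and $\chi(W')=2\chi(N)=2$. Turned upside down, $N$ is built from $W'$ by handles of index at least three. So $W'$ is connected and $\pi_1(W')=\pi_1(N)=\pi_1(L)$. By $(*)$, $W'$ is a rational homology sphere with $H_1=\mathbb Z/2$.

A knot that is slice in $S^4$ is slice in every 4-manifold. Conversely, suppose $K$ is slice in $W'$. Let $C\subset W'$ be the union of the deleted ball and a closed tubular neighborhood of the slice disk. It is compact and simply connected. It suffices to embed $C$ in $S^4$, since the disk then lies in the complement of an open ball in $S^4$. (Orientations do not matter, because a knot is slice in $S^4$ exactly when its mirror is.)

The universal cover $\widetilde N$ has one handle for each cell of $\widetilde L$. For a subcomplex $Y\subset\widetilde L$, let $N_Y$ be the union of the corresponding handles. Lift $C$ to $\partial\widetilde N$. The lift meets only finitely many handles, so it lies in $\partial N_Y$ for some finite connected $Y$.

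If $Y$ contains a square, Lemma 5 gives a 1-handle of $N_Y$ that is crossed exactly once by one 2-handle and by no other. These two handles cancel. So deleting that edge and square from $Y$ does not change the diffeomorphism type of $N_Y$. Repeating, we find $N_Y\cong N_\Gamma$ for a finite connected graph $\Gamma$. Hence $C$ embeds in $\partial N_\Gamma$.

Now lift $C$ to the universal cover of $N_\Gamma$. There it lies in the boundary of the union of the handles of a finite tree. That union is a 5-ball, so $C$ embeds in $S^4$. $\qquad\blacksquare$

By Theorem 3 and Proposition 4, Theorem 1 holds for *every* strongly negative amphichiral knot that is not slice in $S^4$. This includes the figure-eight knot, whose determinant $5$ is not a square [FM].
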